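# Robust quasi-isometric embeddings of free and surface groups need not be Anosov

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct open sets of representations of free groups and closed surface groups into SO₀(2,5), and into many other simple Lie groups, that consist of quasi-isometric embeddings and contain no Anosov representation. This solves a problem of Carvajales, Lessa and Potrie. The representations are extended geometrically finite but not divergent. We also answer a question of Wang by constructing a weakly dominated representation that is not extended geometrically finite.

## 1. Introduction

Let $G$ be a connected linear semisimple Lie group with Cartan projection $\mu$, and let $\Gamma$ be a finitely generated group. A representation $\rho:\Gamma\to G$ is a *quasi-isometric embedding* if $\log\|\rho(\gamma)\|\ge C^{-1}|\gamma|-C$. It is *robust* if all nearby representations are also quasi-isometric embeddings.

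For a simple restricted root $\alpha$, we call $\rho$ *$\alpha$-divergent* if $\alpha(\mu(\rho(\gamma)))\to\infty$ as $|\gamma|\to\infty$, and *$\alpha$-Anosov* if the growth is at least linear. By [KLP, BPS] this agrees with the definition in [La, GW]. *Anosov* means $\alpha$-Anosov for some $\alpha$.

### Stability

Anosov representations are robust quasi-isometric embeddings. Sullivan [Su] proved the converse for non-rigid representations into $\mathrm{PSL}_2(\mathbb C)$. Potrie [Po, Question 5] and Kassel [Ka] asked whether this extends to higher rank. The best previous results are as follows.

- There are counterexamples for certain hyperbolic groups, obtained from Coxeter groups [DGKLM] and from superrigidity [T1].
- Carvajales, Lessa and Potrie [CLP] gave a positive answer for products of copies of $\mathrm{SL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb C)$, and for reducible representations of free groups into $\mathrm{SL}_3(\mathbb R)$. They also found quasi-isometric embeddings of free groups that are not limits of Anosov representations. These are not robust.
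- Tsouvalas [T2] gave counterexamples for free groups over nonarchimedean fields, for the semigroup $\mathbb Z*\mathbb Z^+$, and for virtually free groups, using the rigidity of finite subgroups.

The case of free groups in connected real Lie groups is [CLP, Problem 1.1], and is recorded as open in [T2]. We settle it negatively, together with the case of closed surface groups.

**Theorem A.** *Let $G$ be one of the following groups:*

- *(a) $\mathrm{SO}_0(p,q)$ with $p\ge2$ even and $q\ge5$ odd;*
- *(b) $\mathrm{Sp}(2n,\mathbb R)$ with $n\ge5$;*
- *(c) $\mathrm{SO}_0(p,q)$ with $p,q\ge6$ even.*

*Let $\Gamma$ be a free group of finite rank at least $2$, or the fundamental group of a closed orientable surface of genus at least $2$ (at least $3$ in cases (b) and (c)). There are an element $c\in\Gamma$ and a nonempty open set $\mathcal U\subset\operatorname{Hom}(\Gamma,G)$ such that every $\rho\in\mathcal U$*

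1. *is a quasi-isometric embedding, hence discrete and faithful;*
2. *is not $\alpha$-divergent for any simple root $\alpha$, hence neither Anosov nor relatively Anosov;*
3. *is extended geometrically finite relative to $\langle c\rangle$.*

The list includes the split groups of types $B_n$ ($n\ge4$), $C_n$ ($n\ge5$) and $D_n$ ($n\ge6$ even). Since $\mathcal U$ is open, its points are not even limits of Anosov representations. Without that last requirement we can treat many more groups.

**Theorem B.** *Let $G$ be a connected linear simple Lie group of real rank at least $2$ that is not quasi-split. Every free group of finite rank at least $2$ has a robust quasi-isometric embedding into $G$ that is not Anosov.*

Our method does not decide the problem for $\mathrm{SL}_d(\mathbb R)$, for complex groups, or in rank one.

### Singular value gaps

We recall Weisman's definition [We]. Let $(\Gamma,\mathcal P)$ be relatively hyperbolic and let $\mathcal F$ be a self-opposite flag manifold of $G$. Then $\rho$ is *extended geometrically finite* (EGF) if there are a compact invariant set $\Lambda\subset\mathcal F$, a continuous equivariant surjection $\zeta:\Lambda\to\partial(\Gamma,\mathcal P)$, and open sets $C_p\supset\Lambda\setminus\zeta^{-1}(p)$ such that:

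- **(E1)** Flags in different fibres of $\zeta$ are transverse.
- **(E2)** If $\gamma_n\to p$, $\gamma_n^{-1}\to q$, and $y_n$ stays in a compact subset of $C_q$, then $\rho(\gamma_n)y_n$ accumulates only in $\zeta^{-1}(p)$.

The current version of [We] also asks that the inclusion $C_p\supset\Lambda\setminus\zeta^{-1}(p)$ be locally uniform in $p$. Our results hold with either convention.

Wang [Wa] proved that a $P_k$-divergent EGF representation into $\mathrm{SL}_d$ is *weakly dominated*. This means that, for some Gromov model $X$, the singular values satisfy
$$\log\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma))\ge C^{-1}|\gamma|_X-C,\qquad |\gamma|_X=d_X(o,\gamma o).$$
He asked whether the converse holds [Wa, Question 1.10]. That would be the relative version of the theorem of [KLP, BPS]. The known gap characterizations of relatively Anosov representations [Zh, ZZ] assume transversality in addition. We show that such an assumption is necessary.

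**Theorem C.** *Let $\mathbb K=\mathbb C$ and $d\ge3$, or $\mathbb K=\mathbb R$ and $d\ge4$. There is a representation $\rho:F_2=\langle a,b\rangle\to\mathrm{SL}_d(\mathbb K)$, with $\rho(a)$ unipotent, such that:*

1. *$\rho$ is $P_1$-weakly dominated with respect to every Gromov model of $(F_2,\langle a\rangle)$;*
2. *$\rho$ is not EGF in $\mathcal F_{1,d-1}$ relative to any collection of proper subgroups.*

As $\rho(a)$ is unipotent, [ZZ, Proposition 5.1] also gives $\log(\sigma_1/\sigma_d)(\rho(\gamma))\le C|\gamma|_X+C$ for the Groves–Manning space $X$. So even the two-sided gap inequality does not characterize relatively Anosov representations.

### The idea

The powers of an element with no eigenvalue gap at $\alpha$ rotate flags. In $\mathrm{SL}_d(\mathbb R)$ an irrational rotation sweeps out a whole projective line. This line meets every hyperplane, which spoils ping-pong.

In $\mathrm{SO}_0(2,5)$ the rotation can instead come from a maximal torus of $\mathrm{SO}(4)\subset\mathrm{SO}_0(1,4)$, acting on $S^3$. Its orbits can miss the one non-transverse point. Because this torus is a compact *Cartan* subgroup, the picture survives every small perturbation.

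Ping-pong with non-proximal elements appears in [CLP, T2] and in Weisman's notion of peripheral stability [We]. Our starting representation is modelled on the pairs with a maximally stretched geodesic studied in [GK].

## 2. A ping-pong lemma

Let $V$ be a Euclidean space, $v$ a unit vector, and $\Pi$ the orthogonal projection onto $\mathbb Rv$. For $M\in\mathrm{GL}(V)$ put $m(M)=|(Mv,v)|$. Define the cones
$$\mathcal C_\varepsilon=\{x\ne0:\|x-\Pi x\|\le\varepsilon\|\Pi x\|\}.$$
Call $M$ *$K$-weak* if $\|M\|\le K\,m(M)$, and *$\eta$-strong* if $\|M-\Pi M\Pi\|\le\eta\,m(M)$.

**Lemma 1.** *Let $K\ge1$, $\varepsilon=1/(4K)$ and $\eta=\varepsilon/(16K)$. Suppose that each factor of $M=M_1\cdots M_n$ is either $\eta$-strong, or $K$-weak with an $\eta$-strong factor immediately to its left. Then*
$$M\mathcal C_{2\varepsilon}\subset\mathcal C_{\varepsilon/2},\qquad \|M\|\ge4^{-n}\prod_i m(M_i).$$

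*Proof.* The identity is $K$-weak, so we can group the factors into blocks $NN'$ with $N$ strong and $N'$ weak. Let $x\in\mathcal C_{2\varepsilon}$, and normalize so that $m(N)=m(N')=\|\Pi x\|=1$.

The vector $y=N'x$ satisfies $\|\Pi y\|\ge1-2\varepsilon K=1/2$ and $\|y\|\le2K$. Hence $\|Ny-\Pi N\Pi y\|\le\varepsilon/8$. It follows that $\|\Pi Ny\|\ge1/4$ and $Ny\in\mathcal C_{\varepsilon/2}$. Now iterate. ∎

## 3. A compact torus that preserves transversality

In Sections 3–5, $G$ is as in Theorem A. Put $r=1$ in case (a) and $r=2$ otherwise. Write the standard representation of $G$ as an orthogonal sum
$$W=(\mathbb R^2\otimes U)\oplus E.$$
The first summand carries the form $\det\otimes\beta$, where $\beta$ is a nondegenerate form on $U=U_+\oplus U_-$, and $U_\pm$ are isotropic of dimension $r$. The form $\beta$ is symmetric in case (b) and alternating otherwise.

Let $\tau:\mathrm{SL}_2(\mathbb R)\to G$ act on the factor $\mathbb R^2$. The identity component of its centralizer is $Z=\mathrm{Aut}(U)^\circ\times\mathrm{Aut}(E)^\circ$, which is semisimple in all three cases. Let $d_s\in Z$ act by $e^{\pm s/2}$ on $U_\pm$ and trivially on $E$. Put
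$$D_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A(t,s)=\tau(D_t)d_s.$$

Give $W$ the Euclidean structure built from the standard basis of $\mathbb R^2$, dual bases of $U_\pm$, and a basis of $E$. Let $V=\Lambda^{2r}W$, and let $v$ be a unit vector spanning $\Lambda^{2r}(e_1\otimes U)$. From now on, norms and the notions of Section 2 refer to $V$. The orbit $\mathcal F=G[v]$ is the flag manifold of isotropic $2r$-planes.

Suppose $|s|\le t$. The diagonal matrix $A(t,s)$ has eigenvalues at least $e^{(t-|s|)/2}$ on $e_1\otimes U$, and its other eigenvalues on $W$ are at most $1$. Therefore
$$m(A(t,s))=e^{rt},\qquad A(t,s)\text{ is }e^{-(t-|s|)/2}\text{-strong}.\tag{1}$$

To handle the borderline case $|s|=t$, put
$$W_+=e_1\otimes U_+,\quad W_-=e_2\otimes U_-,\quad X_+=e_1\otimes U_-,\quad X_-=e_2\otimes U_+,$$
and $W_0=X_+\oplus X_-\oplus E$. Two isotropic subspaces of the same dimension are *transverse* if the form pairs them nondegenerately.

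**Lemma 2.** *There is a compact Cartan subgroup $T$ of $\mathrm{Aut}(W_0)^\circ$ such that $kX_+$ is transverse to $X_-$ for every $k\in T$.*

*Proof.* In case (a), $W_0$ has signature $(p-1,q-1)$. In case (b) it is symplectic of dimension at least $6$. In case (c) it has signature $(p-2,q-2)$. So there is an orthogonal decomposition
$$W_0=P_0\oplus P_1\oplus P_2\oplus\cdots$$
in which $\dim P_0=r$ and the other summands are planes. In the orthogonal cases we take all summands definite, with $P_0$ positive and $P_1,P_2$ negative. Let $T$ be the torus that rotates the two-dimensional summands independently. It is a compact Cartan subgroup.

For $i=1,2$ choose a linear map $f_i:P_0\to P_i$ with $\langle f_iw,f_iw'\rangle=-\langle w,w'\rangle$. The graphs of $f_1$ and $f_2$ are isotropic. For $k\in T$,
$$\langle k(w+f_1w),\,w'+f_2w'\rangle=\langle kw,w'\rangle,$$
which is a nondegenerate pairing on $P_0$. By Witt's theorem an isometry of $W_0$ takes the two graphs to $X_+$ and $X_-$. Conjugate $T$ by this isometry. ∎

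For $B\in\mathrm{GL}^+(W_+)$ and $k\in T$, let $a(B,k)\in G$ act by $B$ on $W_+$, by $k$ on $W_0$, and by the inverse dual of $B$ on $W_-$. For example, $A(\ell,\ell)=a(e^\ell I,1)$.

**Lemma 3.** *There is $K_0\ge1$ with the following property. If $\|B^{-1}\|\le1$ on $W_+$, and $M$ is either $a(B,k)$ or $\tau(J)^{-1}a(B,k)^{-1}\tau(J)$, then*
$$\|M\|\le K_0\det B,\qquad m(M)\ge K_0^{-1}\det B.$$

*Proof.* The upper bound holds because $\|a(B,1)^{\pm1}\|\le\det B$, the map $\tau(J)$ is orthogonal, and $T$ is compact.

We have $e_1\otimes U=W_+\oplus X_+$. So in the first case $m(M)/\det B$ is the absolute determinant of $k|_{X_+}$ followed by the projection to $X_+$ along $X_-\oplus E$. This is nonzero by Lemma 2, and hence bounded below on $T$.

The second case is the same, using $e_2\otimes U=W_-\oplus X_-$ and the transversality of $k^{-1}X_-$ to $X_+$. ∎

We now fix constants. Choose $K\ge(2e^4K_0)^2$, and let $\varepsilon,\eta$ be as in Lemma 1. Since $[v]$ and $\tau(J)[v]$ are transverse, we may take $K$ so large that
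$$\text{every flag in }\mathcal C_\varepsilon\text{ is transverse to every flag in }\tau(J)\mathcal C_\varepsilon.\tag{2}$$
Then choose $R\ge2$ such that
$$e^{-R/2}\le\eta/2,\qquad K^{-1}e^{(t-2)/2}\ge4e^{t/4}\quad\text{for all }t\ge2R.\tag{3}$$

## 4. The main estimate

### The model representation

Write $\Gamma=\pi_1S$, where $S$ is closed, or has genus one and nonempty boundary if $\Gamma$ is free. Choose standard generators beginning with a pair $c,b$ of simple curves that cross once. Let $\chi:\Gamma\to\mathbb Z$ send $c$ to $1$ and the other generators to $0$.

**Lemma 4.** *There are a hyperbolic metric on $S$ with geodesic boundary and a closed $1$-form $\omega$ such that:*

- *the geodesic $c$ has length $\ell\le1$ and an embedded collar of half-width $2R+3$;*
- *$\omega$ represents $\ell\chi$ and restricts to arclength on $c$;*
- *$|\omega|\le1$ everywhere, and $|\omega|\le1/2$ outside the $2$-neighbourhood of $c$.*

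*Proof.* Let the length $\ell$ of $c$ tend to $0$, with zero twist at $c$ and the other Fenchel–Nielsen coordinates fixed. By the collar lemma, $c$ has an embedded collar $\{\ell\cosh\varrho\le1\}$ with metric $d\varrho^2+\ell^2\cosh^2\!\varrho\,d\theta^2$, where $\theta\in\mathbb R/\mathbb Z$. Its width tends to infinity, and its complement converges to a compact piece of a cusped surface (see [Bu]).

So we can realize these metrics on the fixed surface $S$ in such a way that the collar and $\theta$ do not depend on $\ell$, and the metrics are uniformly bi-Lipschitz outside the collar. Fix a closed form $\omega_0$ in the class $\chi$ that equals $d\theta$ on the collar. Then $\omega=\ell\omega_0$ has norm $1/\cosh\varrho$ on the collar and norm $O(\ell)$ outside it. Take $\ell$ small. ∎

Identify the universal cover of $S$ with a convex set $\Omega\subset\mathbb H^2$. Lift the holonomy to $j:\Gamma\to\mathrm{SL}_2(\mathbb R)$. After conjugating, and multiplying by $(-1)^\chi$ if necessary, we have $j(c)=D_\ell$.

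Let $o$ be the point fixed by $\mathrm{SO}(2)$, and let $f:\Omega\to\mathbb R$ be the primitive of $\omega$ with $f(o)=0$. Then $f(D_to)=t$. Define
$$\rho_0(\gamma)=\tau(j(\gamma))\,d_{\ell\chi(\gamma)},\qquad\text{so that}\qquad\rho_0(c)=a(e^\ell I,1).$$

Call the lifts of the geodesic $c$ *axes*. Distinct axes are at least $4R+6$ apart. A point of $\Omega$ is *thick* if its distance to every axis is at least $2R+2$.

A *frame* is an element $g\in\mathrm{SL}_2(\mathbb R)$ whose *foot* $go$ lies in $\Omega$. It is thick if its foot is. It determines the geodesic $t\mapsto gD_to$, with endpoints $g^\pm$, and $gJ$ is the reversed frame. Put $F_0(g)=\tau(g)d_{f(go)}$. Then $F_0(j(\gamma)g)=\rho_0(\gamma)F_0(g)$, and
$$F_0(g)^{-1}F_0(gD_t)=A(t,s),\qquad s=f(gD_to)-f(go).\tag{4}$$

Fix a compact set $Q\subset\Omega$ that contains the $2$-ball about $o$ and satisfies $\Gamma Q=\Omega$. A *marking* of a frame $g$ is an element $\gamma$ with $go\in\gamma Q$. For any representation $\rho$ put
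$$F_\rho(g,\gamma)=\rho(\gamma)\,F_0(j(\gamma)^{-1}g).$$
The *transition* from $(g,\gamma)$ to $(g',\gamma')$ is $F_\rho(g,\gamma)^{-1}F_\rho(g',\gamma')$.

**Proposition 5.** *There are $L>0$ and open neighbourhoods $\mathcal N$ of $\rho_0$ and $\mathcal O$ of $1\in G$ with the following property. Call $\rho$ **admissible** if $\rho\in\mathcal N$ and*
$$\rho(c)=h\,a(B,k)\,h^{-1}\quad\text{with}\quad h\in\mathcal O,\quad \|B^{-1}\|\le e^{-\ell/2},\quad k\in T.$$
*If $\rho$ is admissible, and $g$ and $gD_t$ are marked thick frames with $t\ge L$, then their transition $M$ satisfies*
$$M\mathcal C_{2\varepsilon}\subset\mathcal C_{\varepsilon/2},\qquad\|M\|\ge e^{t/4}.$$

*Proof.* Let $\sigma$ be the segment from $go$ to $gD_to$. For a small $\delta>0$, fixed in Step 1, an *excursion* is an intersection of $\sigma$ with the closed $\delta$-neighbourhood of an axis that has length at least $2R$. By convexity it is an interval.

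*Step 1: excursions are weak.* Consider an excursion of length $t'$. Transitions are unchanged when frames and markings are translated by $\Gamma$, so assume it follows the axis of $c$. Put $\iota=0$ if it runs in the direction of $c$, and $\iota=1$ otherwise.

Its end frames can be written as $j(c)^{n_1}\kappa_1$ and $j(c)^{n_2}\kappa_2$, where $\kappa_i$ is $O(\delta)$-close to $\pm D_{u_i}J^\iota$ for some $u_i\in[0,\ell]$. The integer $n=(-1)^\iota(n_2-n_1)$ satisfies $n\ell\ge t'-2$. Mark the end frames by $c^{n_1}$ and $c^{n_2}$. The transition is then
$$M'=F_0(\kappa_1)^{-1}\,h\,a(B^n,k^n)^{(-1)^\iota}\,h^{-1}F_0(\kappa_2).$$

We have
$$F_0(\pm D_uJ^\iota)=\tau(J)^\iota\cdot\tau(\pm1)A((-1)^\iota u,u).$$
For $u\in[0,1]$, the factor after the dot commutes with $\Pi$, and it and its inverse have norm at most $e^2$. By Lemma 3 we can therefore write $M'=h_1M''h_2$ with
$$\|M''\|\le e^4K_0(\det B)^n,\qquad m(M'')\ge(e^4K_0)^{-1}(\det B)^n.$$
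Here $h_1,h_2$ tend to $1$ as $\delta$ and $\mathcal O$ shrink, **uniformly in $n$, $B$ and $k$**.

Fix $\delta$ and $\mathcal O$ so small that both bounds hold for $M'$ up to a factor $2$. Since $\det B\ge e^{\ell/2}$, condition (3) gives
$$M'\text{ is }K\text{-weak},\qquad m(M')\ge K^{-1}e^{(t'-2)/2}\ge4e^{t'/4}.$$

*Step 2: cutting the rest.* There is $L_1$ such that any geodesic segment of length at least $L_1$ in the $2$-neighbourhood of a line has a subsegment of length $2R$ in its $\delta$-neighbourhood. Put $L=L_1+2R$.

Remove the excursions from $\sigma$. Cut each remaining interval of length at least $L$ into pieces with lengths in $[L,2L]$, and keep each shorter interval as one piece. We claim that every piece spends time at least $2R$ outside the $2$-neighbourhoods of the axes.

This is clear if the piece meets two such neighbourhoods, or meets one and has a thick endpoint. Every piece shorter than $L$ is of one of these kinds. Indeed, one of its ends abuts an excursion, and the other end is thick or abuts an excursion along a different axis. Any other piece has length at least $L$ and meets at most one of the neighbourhoods. It does so for time less than $L_1$, since it does not overlap an excursion. This proves the claim.

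*Step 3: the pieces are strong.* Mark the remaining cut points arbitrarily. By (4), Lemma 4 and Step 2, the $\rho_0$-transition along a piece of length $t'$ is $A(t',s)$ with $|s|\le t'-R$. By (1) and (3) it is $\eta/2$-strong.

The $\rho$-transition has the form $F_0(\kappa)^{-1}\rho(\gamma)F_0(\kappa')$, where $\kappa,\kappa'$ have feet in $Q$. Since $t'\le2L$, the element $\gamma$ lies in a fixed finite set. So if $\mathcal N$ is small enough, every such transition is $\eta$-strong and has $m\ge e^{t'}/2\ge4e^{t'/4}$.

Finally, $M$ is the product of these transitions in their order along $\sigma$, and every excursion is immediately preceded by a piece. Lemma 1 finishes the proof. ∎

## 5. Proof of Theorem A

### 5.1. Admissible representations are quasi-isometric embeddings

Choose a thick point $x_0\in Q$. Apply Proposition 5 to the segment from $x_0$ to $\gamma x_0$, with markings $1$ and $\gamma$. The transition differs from $\rho(\gamma)$ by bounded factors, so
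$$\|\rho(\gamma)\|\ge C^{-1}e^{\operatorname{dist}(x_0,\gamma x_0)/4}.$$
Since $\Gamma$ acts cocompactly on $\Omega$, this proves property 1.

### 5.2. An open set of admissible, non-divergent representations

**Lemma 6.** *There is $\rho_1\in\mathcal N$ with $\rho_1(c)=\rho_0(c)$ and $\rho_1(b)=\rho_0(b)u$, such that every pair near $(\rho_1(c),\rho_1(b))$ equals $(\rho(c),\rho(b))$ for some $\rho\in\mathcal N$. Here $u=1$, except in genus $2$, where $u\in\mathrm{SL}(U)$ is unipotent.*

*Proof.* For free groups take $\rho_1=\rho_0$. For closed surfaces the relation is $[c,b]\prod_i[x_i,y_i]=1$. The commutator map of a semisimple group is a submersion at any pair with no common nonzero fixed vector in the Lie algebra [Go]. It suffices to arrange this for $(\rho_1(x_1),\rho_1(y_1))$, since the relation can then be solved for $x_1,y_1$.

*Genus at least $3$.* Since $Z$ is semisimple, there are $z,z'\in Z$ arbitrarily near $1$ with no common fixed vector in its Lie algebra $\mathfrak z$. Multiply the images of $x_1,y_1,x_2,y_2$ by $z,z',z',z$ respectively. The relation is preserved because $[z,z'][z',z]=1$.

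The new images of $x_1,y_1$ preserve the decomposition $\mathfrak g=\mathfrak z\oplus\mathfrak z^\perp$ and have no common fixed vector in $\mathfrak z$. The old images have none in $\mathfrak z^\perp$, since $j(x_1),j(y_1)$ generate a Zariski dense subgroup of $\mathrm{SL}_2$. This persists for $z,z'$ near $1$.

*Genus $2$, case (a).* Here $\mathrm{Aut}(U)=\mathrm{SL}_2(\mathbb R)$. Take a small $s\ne0$ and an upper unipotent $u'\neq1$ near $1$. There is an upper unipotent $u$ near $1$ with $[d_\ell,u][d_s,u']=1$. Multiply the images of $x_1,y_1,b$ by $d_s,u',u$. The relation is preserved.

For a nondegenerate subspace $W'\subset W$, call a pair in $\mathrm{SO}_0(W')$ *good* if it has no common nonzero fixed vector in $W'$ or in $\mathfrak{so}(W')$. The images of $x_1,y_1$ are good for $W'=\mathbb R^2\otimes U$, and their commutator $\kappa$ is nontrivial. We enlarge $W'$ one dimension at a time, perturbing the pair so that it stays good and keeps the commutator $\kappa$.

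Let $W''=W'\oplus\mathbb Re$ be a nondegenerate orthogonal sum. A good pair for $W'$ fixes no vector in $\mathfrak{so}(W'')\cong\mathfrak{so}(W')\oplus W'$. So the nearby pairs in $\mathrm{SO}_0(W'')$ with commutator $\kappa$ form a manifold of dimension
$$\dim\mathrm{SO}(W'')=\dim\mathrm{SO}(W')+\dim W'.$$

If such a pair fixes a vector of $W''$, that vector spans a line near $\mathbb Re$ inside $\ker(\kappa-1)$. These lines form a manifold of dimension less than $\dim W'$. By the implicit function theorem, the pairs fixing a given such line form a manifold of dimension $\dim\mathrm{SO}(W')$, depending smoothly on the line. The pairs with a fixed vector therefore have measure zero, and there are good pairs for $W''$ arbitrarily nearby. Continue until $W'=W$. ∎

Let $N$ be the real rank of $G$. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the logarithms of the moduli of the eigenvalues on $W$. The simple roots are $\alpha_i=\lambda_i-\lambda_{i+1}$ for $i<N$, together with $\alpha_N$, which is $\lambda_N$, $2\lambda_N$ or $\lambda_{N-1}+\lambda_N$.

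*The image of $c$.* Choose $k\in T$ near $1$ with simple eigenvalues. Choose $B$ near $e^\ell I$, with non-real eigenvalues if $r=2$. Then $a(B,k)$ is regular semisimple, and the identity component of its centralizer consists of elements $a(B',k')$ with $k'\in T$.

Hence every element in a small open neighbourhood $\mathcal O_c$ of $a(B,k)$ **in $G$** has the form $h\,a(B',k')h^{-1}$ with $h\in\mathcal O$, $B'$ near $B$ and $k'\in T$. These elements are semisimple and have $\lambda_{r+1}=\dots=\lambda_N=0$. If $r=2$, they also have $\lambda_1=\lambda_2$. So every simple root other than $\alpha_r$ vanishes on them.

*The image of $b$.* The element $\rho_1(b)$ preserves two transverse isotropic $2r$-planes and acts trivially on $E$. On one of these planes it has a single real eigenvalue, of modulus greater than $1$. It is scalar there if $r=2$.

Perturb this $\mathrm{GL}_{2r}(\mathbb R)$ block so that its $r$-th and $(r+1)$-st eigenvalues, ordered by modulus, form a non-real conjugate pair whose modulus differs from all the others. This is an open condition in $G$. So arbitrarily near $\rho_1(b)$ there is a nonempty open set $\mathcal O_b$ of semisimple elements on which $\alpha_r$ vanishes.

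Put
$$\mathcal U=\{\rho\in\mathcal N:\rho(c)\in\mathcal O_c,\ \rho(b)\in\mathcal O_b\}.$$
This set is open and consists of admissible representations. It is nonempty by Lemma 6.

For semisimple $g$, the vector $\mu(g^n)$ stays within bounded distance of $n$ times the Jordan projection of $g$. So for $\rho\in\mathcal U$, every simple root is bounded on $\mu(\rho(c^n))$ or on $\mu(\rho(b^n))$. This proves property 2.

### 5.3. Admissible representations are EGF

Identify $\partial\Gamma$ with the limit set of $j(\Gamma)$. The Bowditch boundary is the quotient $\pi:\partial\Gamma\to\partial(\Gamma,\langle c\rangle)$ that identifies the two endpoints of each axis (Bowditch, Tran, Manning; see [Wa, Theorem 7.1]). If $\pi(x)\ne\pi(x')$, the geodesic between $x$ and $x'$ contains a thick point. Otherwise it would stay near a single axis, and so be that axis.

Regard the cones as subsets of $\mathcal F$. For $z\in\partial\Gamma$, let $K_z$ be the union of the sets $F_0(\kappa)\mathcal C_\varepsilon$ over all thick frames $\kappa$ with foot in $Q$ and $\kappa^-=z$. The set $\{(z,y):y\in K_z\}$ is compact. Define
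$$\Lambda_x=\{\lim\rho(\gamma_n)y_n:\ \gamma_n\to x,\ \gamma_n^{-1}\to z,\ y_n\to y\in K_z\text{ for some }z\}.$$
These sets are nonempty and equivariant. A diagonal argument shows that $\{(x,\xi):\xi\in\Lambda_x\}$ is closed.

We claim that for every marked thick frame $(g,\gamma)$ with $g^+=x$,
$$\Lambda_x\subset F_\rho(g,\gamma)\,\mathcal C_{\varepsilon/2}.\tag{5}$$
Take $\gamma_n$ and $y_n\to y\in F_0(\kappa)\mathcal C_\varepsilon$ as in the definition. Let $g_n$ and $g_n'$ be the initial and final frames of the segment from $go$ to $\gamma_n\kappa o$. Up to signs, which preserve the cones, $g_n\to g$ and $j(\gamma_n)^{-1}g_n'\to\kappa$. For large $n$, Proposition 5 therefore gives
$$\rho(\gamma_n)y_n\in F_\rho(g_n',\gamma_n)\mathcal C_{2\varepsilon}\subset F_\rho(g_n,\gamma)\mathcal C_{\varepsilon/2}.$$
Passing to the limit proves (5).

If $\pi(x)\ne\pi(x')$, choose a thick frame $g$ with $g^+=x$ and $g^-=x'$. Apply (5) to $g$ and $gJ$, and use (2). This shows that $\Lambda_x$ is transverse to $\Lambda_{x'}$, and in particular disjoint from it.

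So on the compact set $\Lambda=\bigcup_x\Lambda_x$ we can define $\zeta$ by $\zeta(\Lambda_x)=\pi(x)$. This map is equivariant and surjective, and it satisfies (E1). It is continuous because its graph is closed.

Let $C'_z$ be the union of the sets $F_\rho(g,\gamma)\operatorname{int}\mathcal C_\varepsilon$ over all marked thick frames with $g^-=z$. Put $C_p=\bigcap_{z\in\pi^{-1}(p)}C'_z$. This is open, and it contains $\Lambda\setminus\zeta^{-1}(p)$ by (5). Moreover, if $\pi(x)\neq\pi(z)$, rotating $g$ slightly about its foot shows that one neighbourhood of $\Lambda_x$ lies in $C'_{z'}$ for all $z'$ near $z$. This gives the local uniformity required in [We].

To check (E2), pass to a subsequence so that $\gamma_n\to x$ and $\gamma_n^{-1}\to z$ in $\partial\Gamma$, and $y_n\to y\in C'_z$. There is $\gamma$ with $\rho(\gamma)^{-1}y\in K_{\gamma^{-1}z}$. Since $(\gamma_n\gamma)^{-1}\to\gamma^{-1}z$, the sequence
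$$\rho(\gamma_n)y_n=\rho(\gamma_n\gamma)\,\rho(\gamma)^{-1}y_n$$
accumulates only in $\Lambda_x$. This proves property 3, and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

By the classification of real forms, $G$ has a simple restricted root $\alpha$ with
$$n_\alpha:=\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}\ge3.$$
Let $\theta$ consist of $\alpha$ and its image under the opposition involution. Choose an irreducible representation $V$ of $G$ whose highest restricted weight space is a line $\mathbb Rv$ with stabilizer $P_\theta$. Give $V$ an inner product that is invariant under the maximal compact subgroup and makes the weight spaces orthogonal. Let $w$ represent the longest element of the Weyl group.

Define $Y,Y'$ in the Cartan subspace by their values on simple roots:

- $Y$ has value $1$ on $\theta$ and $0$ elsewhere;
- $Y'$ has value $0$ on $\alpha$ and $1$ elsewhere.

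Then $\exp Y$ is proximal on $V$, and $\mathrm{Ad}(w)Y=-Y$. Let $\pi_\pm$ be the projections onto the top and bottom eigenspaces $V_\pm$ of $Y'$. Let $U^\pm$ be the unipotent radicals determined by $\pm Y'$, and let $L$ be the identity component of the centralizer of $Y'$.

The group $L$ has exactly one noncompact simple factor. This factor has rank one, and its boundary sphere $\Sigma$ has dimension $n_\alpha$. Let $H$ be the identity component of a maximally compact Cartan subgroup of $L$. It acts on $\Sigma$ through a Cartan subgroup of the rank-one factor, whose dimension is less than $n_\alpha$:

| Factor | $n_\alpha$ | Dimension of a Cartan subgroup |
|---|---|---|
| $\mathrm{SO}(n+1,1)$, $n\ge3$ | $n$ | $\lfloor n/2\rfloor+1$ |
| $\mathrm{SU}(n,1)$, $n\ge2$ | $2n-1$ | $n$ |
| $\mathrm{Sp}(n,1)$, $n\ge2$ | $4n-1$ | $n+1$ |
| $F_4^{-20}$ | $15$ | $4$ |

**Lemma 7.** *For almost every $g\in G$, all $g',g''\in\{g,gw\}$ and both signs,*
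$$\inf_{h\in H}\frac{|(g'^{-1}h\pi_\pm g''v,\,v)|}{\|h\pi_\pm\|}>0.$$

*Proof.* We treat $\pi_+$. The other sign is the same, using the lowest weight and the symmetry of $\theta$.

The $L$-orbits of $[v]$ in $\mathbb P(V_+)$ and of $[(\cdot,v)]$ in $\mathbb P(V_+^*)$ are both copies of $\Sigma$. The pairing between them vanishes exactly on the diagonal. By the Bruhat decomposition, for almost every $g$ the vector $\pi_+g''v$ defines a point $x(g)\in\Sigma$, and the functional $(g'^{-1}\cdot,v)|_{V_+}$ defines a point $y(g)\in\Sigma$. Both maps are $L$-equivariant. The map $x$ is left $U^-$-invariant, and $y$ is left $U^+$-invariant.

Suppose the analytic function $g\mapsto(g'^{-1}\pi_+g''v,v)$ vanished identically. Then $x=y$ almost everywhere, so $x$ would be almost everywhere invariant under both $U^+$ and $U^-$. These groups generate $G$, because $G$ is simple and $Y'\neq0$. So $x$ would be almost everywhere constant, contradicting $L$-equivariance. Hence $x\ne y$ almost everywhere.

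The group $L$ is transitive on pairs of distinct points of $\Sigma$. By Fubini's theorem, $(x,y)$ therefore pulls null sets back to null sets. Since $H$-orbits in $\Sigma$ are null, for almost every $g$ we have $y\notin Hx$, and neither point is fixed by $H$.

The first condition says that the numerator in the lemma never vanishes. The closure of the image of $H$ in $\mathbb P(\operatorname{End}V_+)$ adds at most two points, namely the rank-one projections associated with the fixed points of $H$. By the second condition the numerator does not vanish at these either. Compactness gives the lemma. ∎

Let $a,b_1,\dots,b_s$ be a free basis. Choose $g_1,\dots,g_s$ as in Lemma 7. Choose them generically, so that also $m(g'^{-1}g'')\neq0$ whenever $g'\in\{g_i,g_iw\}$, $g''\in\{g_l,g_lw\}$ and $i\ne l$. For such independent $g',g''$, the points $x,y$ above vary independently, so the estimate of Lemma 7 holds for them too, for almost every choice.

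Since $H$ is maximally compact, it contains an elliptic element $k$ near $1$ that is regular in $L$. For large $R$ put
$$\rho_0(a)=\exp(RY')\,k,\qquad\rho_0(b_i)=g_i\exp(RY)g_i^{-1}.$$
Each root in $\theta$ vanishes on the Jordan projection of $\rho_0(a)$ or of its inverse. The other simple roots vanish on that of $\rho_0(b_1)$. So $\rho_0$ is not Anosov.

The element $\rho_0(a)$ is regular in $G$. So for $\rho$ near $\rho_0$, the element $\rho(a)$ is conjugate, by an element near $1$, to some $a'=\exp(RY')h$ with $h\in H$ and $\|h^{\pm1}\|\le2$. For $n\ge1$,
$$\|a'^{\pm n}(1-\pi_\pm)\|\le(4e^{-R})^n\,\|a'^{\pm n}\pi_\pm\|.$$
By Lemma 7 there are constants $K,c_0>0$, independent of $R$, such that the following hold when $R$ is large and $\rho$ is close enough to $\rho_0$.

- For $n\neq0$ and $g',g''\in\bigcup_i\{g_i,g_iw\}$, the matrix $g'^{-1}\rho(a)^ng''$ is $K$-weak and has $m\ge K^{-1}e^{c_0R|n|}$. The same holds for $n=0$ if $g',g''$ belong to different generators.
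- For $n\ge1$, the matrices $g_i^{-1}\rho(b_i)^ng_i$ and $(g_iw)^{-1}\rho(b_i)^{-n}g_iw$ are $\eta$-strong, with $\eta$ as in Lemma 1, and have $m\ge e^{c_0Rn}$. Indeed, they are powers of matrices near the proximal matrix $\exp(RY)$.

Consider a reduced word that begins and ends with powers of the $b_i$. Up to bounded outer factors, its image is an alternating product of these strong and weak matrices. For $R$ large, Lemma 1 bounds its norm below exponentially in the word length. Every word takes this form after adding at most two letters. Hence every $\rho$ near $\rho_0$ is a quasi-isometric embedding. ∎

## 7. Proof of Theorem C

Put $(\nu,\kappa)=(1,\sqrt{-1})$ if $\mathbb K=\mathbb C$, and $(\nu,\kappa)=(2,1)$ if $\mathbb K=\mathbb R$. In both cases $1<\nu+1<d$. Let $p_t=\exp(tN)$, where $Ne_1=0$ and $Ne_{i+1}=e_i$. Define
$$u_+=e_{\nu+1}+\kappa e_d,\qquad u_-=e_1-e_d,$$
$$\Pi_+=u_+e_{\nu+1}^*,\qquad\Pi_-=u_-e_1^*,\qquad\Pi_0=1-\Pi_+-\Pi_-.$$
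These are complementary projections, and $\Pi_0e_1=e_d$. Put $b_s=e^s\Pi_++\Pi_0+e^{-s}\Pi_-$. For a large $R$, define
$$\rho(a)=p_R,\qquad\rho(b)=b_R.$$

**One block.** Let $r_t=t^{d-1}/(d-1)!$ and $\epsilon_t=t^{-\nu}(d-1)!/(d-1-\nu)!$. As $|t|\to\infty$,
$$p_t=r_t\big(e_1e_d^*+O(1/|t|)\big),\qquad e_{\nu+1}^*p_t=r_t\epsilon_t\big(e_d^*+O(1/|t|)\big).$$
Put $y=e^s\epsilon_t$ and $\Theta=\max(|y|,1,e^{-s})$. Then, uniformly in $s$,
$$b_sp_t=r_t\big(w\,e_d^*+O(\Theta/|t|)\big),\qquad w=yu_++e_d+e^{-s}u_-.$$
We have $\|w\|\le4\Theta$ and $e_d^*(w)=\kappa y+1-e^{-s}$.

We claim that $|e_d^*(w)|\ge\Theta/2$ whenever $|s|,|t|\ge R$. If $s>0$ there is no cancellation, because $\kappa y$ is purely imaginary in the complex case and positive in the real case. If $s<0$, the term $e^{-s}=\Theta$ dominates the others.

So $b_sp_t$ is a scalar multiple of a matrix
$$M=w'e_d^*+O(1/|t|),\qquad e_d^*(w')=1,\quad\|w'\|\le8.\tag{6}$$

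Write $\operatorname{gap}(g)=\log(\sigma_1/\sigma_2)(g)$. By (6), $\operatorname{gap}(b_sp_t)\ge\log|t|-C$. We also have
$$\operatorname{gap}(b_sp_t)\ge\operatorname{gap}(b_s)-\log(\|p_t\|\|p_{-t}\|)\ge|s|-2d\log|t|-C.$$
Adding $2d+1$ times the first inequality to the second gives
$$(2d+2)\operatorname{gap}(b_sp_t)\ge|s|+\log|t|-C',\tag{7}$$
where $C'$ does not depend on $R$.

**Products of blocks.** Take $R$ so large that the error in (6) has norm at most $1/40$. Then $\|M\|\le9$. Also, $M$ preserves the cone $\{x:\|x\|\le20|e_d^*(x)|\}$, and $|e_d^*(Mx)|\ge|e_d^*(x)|/2$ on this cone. For any blocks $g_i=b_{s_i}p_{t_i}$ with $|s_i|,|t_i|\ge R$, it follows that
$$\|g_1\cdots g_n\|\ge18^{-n}\prod_i\|g_i\|.$$
Now $\operatorname{gap}(g)=2\log\|g\|-\log\|\Lambda^2g\|$, and $\|\Lambda^2\cdot\|$ is submultiplicative. For $R$ large, (7) therefore gives
$$\operatorname{gap}(g_1\cdots g_n)\ge\sum_i\big(\operatorname{gap}(g_i)-2\log18\big)\ge\frac1{4d+4}\sum_i\big(|s_i|+\log|t_i|\big).$$

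In every Gromov model $X$ we have $|a^m|_X\le C(1+\log|m|)$ [Wa, Proposition 2.6]. By the triangle inequality, $\operatorname{gap}(\rho(\gamma))\ge C^{-1}|\gamma|_X$ for every reduced word $\gamma=b^{n_1}a^{m_1}\cdots b^{n_k}a^{m_k}$.

Every element takes this form after multiplying, if necessary, by $b$ on the left and by $a$ on the right. This changes both sides by a bounded amount. So $\rho$ is weakly dominated.

**Failure of EGF.** For an open dense set of flags $\xi\in\mathcal F_{1,d-1}$,
$$\rho(a^n)\xi\to\xi_a=(\mathbb Ke_1,\ker e_d^*),\qquad\rho(b^{-n})\xi\to\xi_b=(\mathbb Ku_-,\ker e_{\nu+1}^*).$$
The flags $\xi_a$ and $\xi_b$ are not transverse, since $e_1\in\ker e_{\nu+1}^*$.

Suppose $\rho$ is EGF relative to a collection of proper subgroups. Along a subsequence, $a^{\pm n}$ and $b^{\pm n}$ converge in the Bowditch boundary. Say $a^n\to x$ and $b^{-n}\to x'$, so that $a$ fixes $x$ and $b$ fixes $x'$.

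The sets $C_q$ are open and nonempty, so (E2) gives $\xi_a\in\zeta^{-1}(x)$ and $\xi_b\in\zeta^{-1}(x')$. By (E1), $x=x'$. Then $F_2$ fixes a point of its Bowditch boundary, which is impossible. ∎
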